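\documentclass[12pt]{article}
\usepackage{mathpazo}
\usepackage{latexsym}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\title{Homeomorphisms that preserve doubling measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that the doubling measures of a complete, doubling, uniformly perfect metric space determine its quasisymmetric structure: a homeomorphism between two such spaces is quasisymmetric if and only if both it and its inverse preserve doubling measures. The condition on the inverse cannot be dropped, even in the plane. For each $n\ge2$ we construct a nowhere H\"older homeomorphism of $\R^n$ that sends every doubling measure to a doubling measure. On the other hand, a homeomorphism of $\R^n$ that distorts doubling constants subexponentially is quasiconformal. We also show that a homeomorphism between arbitrary uniformly perfect spaces is quasisymmetric if and only if it is bi-Lipschitz with respect to the doubling metric. This solves a problem of Flesch, Predtetchinski and Suomala.
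\end{abstract}

\section{Introduction}
Much of analysis on a metric space $(X,\delta)$ is carried out with respect to a doubling measure. A Borel measure $\mu$ is $C$-doubling if
\[0<\mu(O(x,2r))\le C\mu(O(x,r))<\infty\]
for all open balls $O(x,r)$, and it is doubling if this holds for some $C$. Different metrics may well have the same doubling measures, as $\delta$ and $\sqrt\delta$ do. More generally, a quasisymmetric homeomorphism $f\colon X\to Y$ \emph{preserves doubling measures}, meaning that $\mu\circ f^{-1}$ is doubling on $Y$ whenever $\mu$ is doubling on $X$. It is natural to ask whether any other homeomorphisms do so.

On the real line there are no others, and it is enough to test Lebesgue measure (see \cite[Remark 13.20]{Hei}). This rests on the fact that the preimage of an interval is an interval. In general the preimage of a ball can have a very complicated shape, and a single measure says little about it. In higher dimensions, questions of this kind go back to Reimann \cite{Rei}, who proved that a sufficiently regular homeomorphism of $\R^n$ preserves BMO if and only if it is quasiconformal; see also Astala \cite{Ast} and Gotoh \cite{Got}. Wen and Zhou \cite{WZ} have recently derived the required regularity from the preservation of BMO itself. Staples \cite{St1,St2} studied the corresponding questions for $A_\infty$ measures and doubling measures in the Euclidean setting.

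In metric spaces, the problem was taken up by Flesch, Predtetchinski and Suomala \cite{FPS}. They introduced a distance between open sets, the doubling metric. Under a compactness assumption, they showed that a map is Lipschitz for this distance exactly when it sends $C$-doubling measures to $C^K$-doubling measures for a fixed $K$. They asked whether a homeomorphism between uniformly perfect spaces that is bi-Lipschitz for the doubling metric must be quasisymmetric, and they noted that this is so for the real line and for ultrametric spaces.

The present paper has two main results. The first (Theorem \ref{thm.main}) concerns complete uniformly perfect spaces that carry doubling measures. It states that a homeomorphism $f$ is quasisymmetric as soon as $f$ and $f^{-1}$ preserve doubling measures. No bound on the doubling constants is assumed, and neither is any connectivity of the spaces or regularity of $f$. Thus the doubling measures, merely as a set, determine the metric up to quasisymmetry. By a separate argument, which uses no measures, we answer the question of \cite{FPS} affirmatively for all uniformly perfect spaces (Theorem \ref{thm.bilip}).

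The second main result (Theorem \ref{thm.example}) shows that the assumption on $f^{-1}$ is needed even in $\R^n$. For each $n\ge 2$ there is a homeomorphism of $\R^n$ that preserves doubling measures but is not H\"older continuous, and hence not quasiconformal, on any open set. So doubling measures behave differently from BMO, and the plane behaves differently from the line. We also show that there is a wide gap between such maps and the quasiconformal ones. Quasiconformal maps distort doubling constants at most polynomially, while all other homeomorphisms of $\R^n$ distort them at least exponentially (Theorem \ref{thm.gap}).

Section \ref{sec:def} contains the definitions, two constructions of doubling measures, and a uniform boundedness principle. In Section \ref{sec:main} we prove the first main result, and in Section \ref{sec:bilip} we treat the doubling metric. Section \ref{sec:one} deals with homeomorphisms of $\R^n$ under assumptions in one direction only. We close in Section \ref{sec:remarks} with a consequence of the two main results and an open problem.

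\section{Doubling measures and the maps that preserve them}\label{sec:def}
\subsection{Main definitions}
All metric spaces have at least two points. We write $O(x,r)$ and $B(x,r)$ for open and closed balls, and $tO$ for the ball with the same centre as $O$ and $t$ times its radius. The collections of doubling and of $C$-doubling measures on $X$ are $\D(X)$ and $\D_C(X)$. A complete space carries a doubling measure if and only if it is geometrically doubling \cite{LS}, and then its closed balls are compact.

The space $X$ is \emph{uniformly perfect}, with constant $c\in(0,1)$, if $O(x,r)\setminus O(x,cr)$ is non-empty whenever $O(x,r)\ne X$. For $\mu\in\D_C(X)$ and $0<r\le s$ we have
\begin{equation}\label{eq.dbl}
\mu(O(x,s))\le C(s/r)^{\log_2C}\mu(O(x,r)).
\end{equation}
If $X$ is uniformly perfect and $s\le\diam X$, then also
\begin{equation}\label{eq.rev}
\mu(O(x,r))\le C'(r/s)^{\gamma}\mu(O(x,s)),
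\end{equation}
where $C'$ and $\gamma>0$ depend only on $C$ and $c$ (see \cite[13.1]{Hei}).

A homeomorphism $f\colon(X,\delta)\to(Y,\rho)$ is \emph{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $\delta(x,a)\le t\delta(x,b)$ implies $\rho(f(x),f(a))\le\eta(t)\rho(f(x),f(b))$. Inverses and compositions of such maps are quasisymmetric, and such maps preserve completeness and uniform perfectness \cite[Chapters 10 and 11]{Hei}.

We abbreviate $\mu\circ f^{-1}$ to $f\mu$, and define the \emph{distortion function} of $f$ by
\[\varphi_f(C)=\inf\{C'\ge1: f\mu\in\D_{C'}(Y)\text{ for all }\mu\in\D_C(X)\}.\]
If $f$ is a quasisymmetric map between uniformly perfect spaces, then $\varphi_f(C)\le C^K$ for some $K$; see \cite[Lemma 16.4]{DS} and \cite[Section 4]{FPS}.

It is often convenient to identify $Y$ with $X$ by means of $f$. We then have two metrics $\delta$ and $\rho$ on $X$ that define the same topology, and we indicate the metric by a subscript.

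\subsection{Two constructions of doubling measures}
For a doubling measure $\mu$ and an open set $E$, let
\[M_\mu E(x)=\sup\{\mu(E\cap O)/\mu(O): O\text{ is an open ball containing }x\}.\]
This function is at most $1$, and it equals $1$ on $E$. The following lemma is due to Coifman and Rochberg \cite{CR}. We recall the proof to display the dependence on $\epsilon$.

\begin{lemma}\label{lem.CR}
Let $\mu\in\D_C(X)$, let $E$ be a non-empty open set, and let $0<\epsilon<1$. Then the measure $(M_\mu E)^{1-\epsilon}\mu$ is $C'/\epsilon$-doubling, where $C'$ depends only on $C$.
\end{lemma}
\begin{proof}
Put $w=(M_\mu E)^{1-\epsilon}$ and take a ball $O$. Treating separately the balls of smaller and of larger radius than $O$, we find that $M_\mu E\le M_\mu(E\cap3O)+C^2\inf_OM_\mu E$ on $O$. The weak type $(1,1)$ bound and Kolmogorov's inequality give
\[\frac1{\mu(O)}\int_Ow\,d\mu\lesssim\frac1\epsilon\Big(\frac{\mu(E\cap3O)}{\mu(O)}\Big)^{1-\epsilon}+\inf_Ow\lesssim\frac1\epsilon\inf_Ow.\]
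Hence $\int_Ow\,d\mu\lesssim\epsilon^{-1}\int_{\frac12O}w\,d\mu$.
\end{proof}

The next lemma allows us to switch off one doubling measure in a region where another one takes over.

\begin{lemma}\label{lem.cut}
Let $\mu,\sigma\in\D_C(X)$, $a=\log_2C$, $x\in X$ and $0<r\le s$. Suppose that $\mu(O(x,s))\le L\sigma(O(x,s))$. Let $\psi\colon X\to[0,1]$ be a Borel function with $|\psi(y)-\psi(x)|\le\delta(x,y)/s$ for $y\in O(x,2r)$. Then
\[\int_{O(x,2r)}\psi^a\,d\mu\le C^4\Big(\int_{O(x,r)}\psi^a\,d\mu+L\sigma(O(x,r))\Big).\]
\end{lemma}
\begin{proof}
If $\psi(x)\ge2r/s$, then $\psi\ge\psi(x)/2$ on $O(x,r)$ and $\psi\le2\psi(x)$ on $O(x,2r)$. The claim follows, since $4^a=C^2$. Otherwise $\psi\le4r/s$ on $O(x,2r)$. The left-hand side is then at most $C^3L(r/s)^a\sigma(O(x,s))$, and we apply \eqref{eq.dbl}.
\end{proof}

\subsection{A uniform boundedness principle}
\begin{prop}\label{prop.unif}
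Let $X$ and $Y$ be complete and uniformly perfect, with $\D(X)\neq\emptyset$. If a homeomorphism $f\colon X\to Y$ preserves doubling measures, then $\varphi_f(C)<\infty$ for all $C$.
\end{prop}
\begin{proof}
Identify $Y$ with $X$. Closed balls are compact in both metrics. Suppose that there are $\mu_k\in\D_C(X,\delta)$ and balls $P_k=O_\rho(y_k,s_k)$ with $\mu_k(2P_k)/\mu_k(P_k)\to\infty$. We will glue the measures $\mu_k$ into one measure that is doubling for $\delta$ but not for $\rho$.

By \eqref{eq.dbl}, no subsequence of $(y_k,s_k)$ converges in $X\times(0,\infty)$. So we may assume that there is a point $z$ such that either
\[\text{(a)}\quad s_k+\rho(y_k,z)\to0,\qquad\text{or}\qquad\text{(b)}\quad s_k+\rho(y_k,z)\to\infty.\]
By uniform perfectness, $P_k$ contains a $\rho$-ball $U_k$ of radius $cs_k/8$ whose $\rho$-distance from $z$ is at least $cs_k/8$. Next we choose $R_k>0$ such that $V_k=3P_k\setminus O_\delta(z,R_k)$ satisfies $\mu_k(V_k)\ge\mu_k(2P_k)/2$. This is possible since $\mu_k$ has no atoms. In case (b) we can arrange that $R_k\to\infty$. Indeed, fix $R$. If $k$ is large and $2P_k$ meets $O_\delta(z,R)$, then $3P_k$ contains any prescribed compact set, and so $\mu_k(3P_k)\ge2\mu_k(O_\delta(z,R))$ by \eqref{eq.rev}.

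Now $\mu_k(V_k)/\mu_k(U_k)\to\infty$. The function $\delta(\cdot,z)$ maps $U_k\cup V_k$ into a compact interval $J_k\subset(0,\infty)$, and these intervals tend to $0$ in case (a) and to $\infty$ in case (b). After passing to a subsequence, we can divide $(0,\infty)$ into consecutive relatively closed intervals $I_1,I_2,\dots$ such that $\log I_k$ contains the $1$-neighbourhood of $\log J_k$. Multiply the measures $\mu_k$ by constants so that the formula
\[h(t)=\mu_k(O_\delta(z,t)),\qquad t\in I_k,\]
is consistent at the endpoints. We may take all the intervals $\log I_k$ to have length at least $4$, and to be so long that $h$ at least doubles across each $I_k$ with $k\ge2$. The function $h$ is non-decreasing and $h(2t)\le C^2h(t)$. With $a=\log_2C$, define
\[\psi_k(x)=\max\{0,\,1-\dist(\log\delta(x,z),\log I_k)\},\qquad\mu=\sum_k\psi_k^a\mu_k.\]
On $U_k\cup V_k$ we have $\mu=\mu_k$. Hence $\mu(3P_k)/\mu(U_k)\to\infty$, and $\mu$ is not doubling for $\rho$.

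It remains to check that $\mu$ is doubling for $\delta$. All balls below are $\delta$-balls. Let $x\ne z$ and $s=\delta(x,z)/4$. At most two of the functions $\psi_l$ are non-zero somewhere on $O(x,2s)$, and for these $\mu_l(O(x,s))\approx h(s)$. One of them, say $\psi_k$, is at least $1/2$ on $O(x,s)$. Lemma \ref{lem.cut} with $\sigma=\mu_k$ gives $\mu(O(x,2r))\lesssim\mu(O(x,r))$ for $r\le s$. We also see that
\begin{equation}\label{eq.h}
\mu(O(x,\delta(x,z)/4))\gtrsim h(\delta(x,z)).
\end{equation}
Finally, consider a ball $O(x,r)\ne X$ with $r>\delta(x,z)/4$. By uniform perfectness it contains a ball $O(x',\delta(x',z)/4)$ with $\delta(x',z)\approx r$. Thus $\mu(O(x,r))\gtrsim h(r)$ by \eqref{eq.h}. On the other hand, the $k$th term of $\mu$ gives no mass to $O(z,t)$ if $\inf I_k>et$, and it gives mass $\lesssim h(\min\{t,\sup I_k\})$ otherwise. Summing a geometric series, we get $\mu(O(z,t))\lesssim h(t)$. Therefore $\mu(O(x,2r))\le\mu(O(z,6r))\lesssim h(r)$.
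\end{proof}

\section{When do two metrics have the same doubling measures?}\label{sec:main}
\subsection{Statement of the first main result}
\begin{thm}\label{thm.main}
Let $X$ and $Y$ be complete, uniformly perfect metric spaces that carry doubling measures. A homeomorphism $f\colon X\to Y$ is quasisymmetric if and only if
\[\{f\mu:\mu\in\D(X)\}=\D(Y).\]
\end{thm}

\begin{rem}\rm
Both spaces have to be uniformly perfect. On $\{0,1\}^{\mathbb N}$ consider the metrics $\delta=2^{-k}$ and $\rho=2^{-k^2}$, where $k$ is the length of the longest common initial segment. In either metric, a finite non-zero measure is doubling exactly when every cylinder carries at least a fixed proportion of the mass of its parent. The metric $\delta$ is uniformly perfect, but the identity is not quasisymmetric.
\end{rem}

\subsection{The proof of Theorem \ref{thm.main}}
The necessity was recalled in Section \ref{sec:def}. For the sufficiency, let $\delta$ and $\rho$ be two metrics on $X$ as in the theorem with the same doubling measures, and fix one such measure $\mu$.

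A doubling measure on a uniformly perfect space is Ahlfors regular with respect to some quasisymmetrically equivalent metric (see \cite[Chapter 16]{DS} or \cite[Proposition 14.14]{Hei}). The exponent can be increased at will by raising the metric to a power less than one. These changes of $\delta$ and $\rho$ affect neither the hypothesis nor the conclusion. So we may assume that for some $q>0$, in both metrics,
\[\mu(O(x,r))\approx r^q\qquad\text{for }0<r\le2\diam X.\]
We will show that $\delta\approx\rho$. By Proposition \ref{prop.unif}, a bound for the doubling constant of a measure in one metric gives a bound in the other. Implicit constants below may depend on $\delta$, $\rho$ and $\mu$, but not on the balls under consideration.\medskip

\noindent\textsc{Part I: A ball cannot be scattered.} We claim that for each $\alpha\in(0,1)$ there is an $H$ with the following property. If an open $\rho$-ball $P$ of radius $s$ and an open $\delta$-ball $B$ of radius $r$ satisfy
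\begin{equation}\label{eq.split}
\mu(P\cap B)\ge\alpha\mu(P)\qquad\text{and}\qquad\mu(P\setminus5B)\ge\alpha\mu(P),
\end{equation}
then $r\le Hs$. (A two-set density condition of a similar kind appears in Gotoh's description of the maps that preserve BMO \cite{Got}.)

We may assume that $s\le2\diam_\rho X$. It suffices to bound $\theta=\mu(P)/\mu(B)$ from below, so we may also assume that $\theta\le1/2$. We construct three measures, using $\delta$, then $\rho$, and then $\delta$ again. In this part, constants may depend on $\alpha$.

Let $E=P\setminus\overline{4B}$ and
\[\sigma=(M_\mu E)^{1/2}\mu,\]
where the maximal function is taken over $\delta$-balls. By Lemma \ref{lem.CR}, $\sigma$ has bounded doubling constant for $\delta$, and hence for $\rho$. We have $\sigma\le\mu$ and $\sigma(P)\ge\alpha\mu(P)$. A $\delta$-ball that meets both $2B$ and $E$ has measure $\gtrsim\mu(B)$. Therefore
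\begin{equation}\label{eq.sigma}
\sigma(P\cap2B)\lesssim\theta^{1/2}\mu(P).
\end{equation}

Choose $\kappa\le1/3$, with $\kappa\gtrsim1$, such that $P'=\kappa P$ satisfies $\mu(3P')\le\alpha\mu(P)/2$. Let $2^a$ be a common bound for the $\rho$-doubling constants of $\mu$ and $\sigma$, and put
\[\psi=\min\{1,\rho(\cdot,P')/(\kappa s)\},\qquad\nu=\sigma+\psi^a\mu.\]
We check that $\nu(2O)\lesssim\nu(O)$ for every $O=O_\rho(x,t)$. If $2O$ misses $2P'$, then $\nu=\sigma+\mu$ on $2O$. Suppose that $2O$ meets $2P'$. If $t\le\kappa s$, then $\mu$ and $\sigma$ both give mass $\approx\mu(P)$ to $O_\rho(x,\kappa s)$, and Lemma \ref{lem.cut} applies. If $t>\kappa s$, then $2P'\subseteq6O$, so $\mu(2P')\lesssim\sigma(2P')\lesssim\sigma(O)$ and
\[\nu(2O)\lesssim\mu(O)\le\nu(O)+\mu(2P')\lesssim\nu(O).\]
Thus $\nu$ has bounded doubling constant for $\rho$, and hence for $\delta$.

Finally, let $A=(P\cap B)\setminus\overline{2P'}$ and
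\[\tau=(M_\nu A)^{1/2}\nu,\]
again using $\delta$-balls. The measure $\tau$ has bounded doubling constant for $\delta$, and hence for $\rho$. It follows that
\[\tau(P')\gtrsim\tau(P)\ge\nu(A)\ge\alpha\mu(P)/2.\]
Since $\nu(A)\le2\mu(P)$ and $\nu(B)\ge\mu(B)-\mu(2P')\ge\mu(B)/2$, we have $M_\nu A\lesssim\theta$ outside $2B$. Moreover, $\nu=\sigma$ on $P'$. Using \eqref{eq.sigma}, we get
\[\tau(P')\lesssim\sigma(P'\cap2B)+\theta^{1/2}\sigma(P')\lesssim\theta^{1/2}\mu(P).\]
The last two displays give $\theta\gtrsim1$, which proves the claim.\medskip

\noindent\textsc{Part II: Comparing the metrics.} Fix $\epsilon\in(0,1/2)$ such that $\mu(P')>2\epsilon\mu(P)$ whenever $P'\subseteq P$ are $\rho$-balls and $P'$ has half the radius of $P$.

Given an open $\rho$-ball $P$ of radius $s$, let $r_0$ be the infimum of the radii of the $\delta$-balls $B$ with $\mu(P\setminus B)<\epsilon\mu(P)$. Then $0<r_0<\infty$. Let $\widehat P$ be such a ball of radius $2r_0$. It can be covered by a bounded number $N$ of open $\delta$-balls of radius $r_0/6$. One of these, say $B$, satisfies $\mu(P\cap B)\ge\mu(P)/(2N)$. The definition of $r_0$ gives $\mu(P\setminus5B)\ge\epsilon\mu(P)$. So \eqref{eq.split} holds, and by Part I the radius of $\widehat P$ is $\lesssim s$.

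If $P'\subseteq P$ has half the radius of $P$, then $\widehat{P'}$ meets $\widehat P$ by the choice of $\epsilon$. Now let $x\ne y$, $s=\rho(x,y)$ and $P_j=O_\rho(x,2^{1-j}s)$. In the sequence $\widehat{P_0},\widehat{P_1},\dots$ consecutive balls meet, and the radii are $\lesssim2^{-j}s$. Since $\widehat{P_j}$ meets $P_j$, these balls converge to $x$. Hence $\delta(x,\widehat{P_0})\lesssim s$. The same argument, applied to $P_0\supseteq O_\rho(y,s)\supseteq O_\rho(y,s/2)\supseteq\cdots$, gives $\delta(y,\widehat{P_0})\lesssim s$. Thus $\delta(x,y)\lesssim\rho(x,y)$, and the reverse inequality follows by symmetry.\hfill$\Box$

\section{Bi-Lipschitz maps for the doubling metric}\label{sec:bilip}
We recall the definitions from \cite{FPS}. The \emph{predecessor} of an open set $U$ is
\[U_*=\bigcup\{O(x,2r):O(x,r)\subseteq U\},\]
and $U_*^k$ denotes the $k$th iterate. The \emph{doubling distance} $d(U,V)$ is the least $k$ such that $V\subseteq U_*^k$ and $U\subseteq V_*^k$. A homeomorphism $f\colon X\to Y$ is \emph{Lipschitz for the doubling metric} if there is a $K$ such that $d(f^{-1}(U),f^{-1}(V))\le K\,d(U,V)$ for all non-empty bounded open sets $U,V\subseteq Y$. This is condition (F3) of \cite{FPS}.

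The following theorem solves the problem posed in \cite[Section 5.1]{FPS}. The spaces need not be complete, separable or doubling.

\begin{thm}\label{thm.bilip}
A homeomorphism $f$ between uniformly perfect metric spaces is quasisymmetric if and only if $f$ and $f^{-1}$ are Lipschitz for the doubling metric.
\end{thm}
\begin{proof}
The necessity is observed in \cite[Section 4]{FPS}. For the sufficiency, consider two metrics $\delta$ and $\rho$ on $X$, both uniformly perfect with constant $c$. Write $U_*$ for the predecessor in $\delta$ and $U_\circ$ for the predecessor in $\rho$. Applying the hypothesis to concentric balls and taking unions, we find an integer $K\ge1$ such that
\begin{equation}\label{eq.pred}
U_\circ\subseteq U_*^K\qquad\text{and}\qquad U_*\subseteq U_\circ^K
\end{equation}
for all open sets $U$. Implicit constants will depend only on $c$ and $K$.

In either metric, $\diam2O\le(4/c)\diam O$ for every open ball $O$. Let $\tau(U)$ be the supremum of the diameters of the open balls contained in $U$. Then
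\begin{equation}\label{eq.grow}
\text{passing to the predecessor increases $\diam U$ by at most $(8/c)\tau(U)$.}
\end{equation}
Put $L=(1+8/c)^K$ and $\beta=\log_2L$. From \eqref{eq.pred} and \eqref{eq.grow} we obtain
\begin{equation}\label{eq.diam}
\diam_\delta U_\circ\le L\diam_\delta U,\qquad\diam_\rho U_*\le\diam_\rho U_\circ^K\le L\diam_\rho U.
\end{equation}

Fix $x$ and let $R(r)=\diam_\rho O_\delta(x,r)$. This is positive, and it tends to $0$ with $r$ by continuity. By \eqref{eq.diam}, $R(2r)\le LR(r)$, so it is also finite. Fix $r\le\diam_\delta X$, and write
\[O_j=O_\delta(x,2^{-j}r),\qquad R_j=R(2^{-j}r),\qquad\Theta=\diam_\delta O_\rho(x,2R_0).\]
Note that $\Theta\ge\diam_\delta O_0\ge cr$. The set $W_j=(O_{j+1})_\circ^K$ contains $O_j$, so \eqref{eq.grow} gives
\begin{equation}\label{eq.step}
R_j-R_{j+1}\lesssim\tau_\rho(W_j).
\end{equation}

We estimate the right-hand side. By \eqref{eq.diam}, $\diam_\delta W_j\le L^K2^{-j}r$ and $\diam_\rho W_j\le LR_0$. Let $P$ be an open $\rho$-ball in $W_j$, and let $i\ge1$ be the least integer with $2^i\diam_\rho P\ge2(L+2)R_0$. Then $O_\rho(x,2R_0)\subseteq2^iP\subseteq P_\circ^i$. Hence
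\[\Theta\le L^i\diam_\delta P\lesssim(R_0/\diam_\rho P)^\beta\,2^{-j}r.\]
Thus $\Theta$ is finite and $\tau_\rho(W_j)\lesssim(2^{-j}r/\Theta)^{1/\beta}R_0$. Summing \eqref{eq.step} over $j\ge k$ yields
\[R_k\lesssim(2^{-k}r/\Theta)^{1/\beta}R_0.\]
For $k=0$ this says that $\Theta\le Hr$, with a constant $H\ge1$. For general $k$ it gives $R_k\lesssim2^{-k/\beta}R_0$. Together with $R(2r)\le LR(r)$, this shows that $R(tr)\lesssim\max\{t^\beta,t^{1/\beta}\}R(r)$ for all $t>0$.

Now let $0<\delta(x,a)\le t\delta(x,b)$ and take $r=\delta(x,b)/(2H)$. Since $\delta(x,b)>\Theta$, we have $\rho(x,b)\ge2R(r)$. Therefore
\[\rho(x,a)\le R(3Htr)\lesssim\max\{t^\beta,t^{1/\beta}\}\rho(x,b),\]
as required.
\end{proof}

\section{Is one direction enough?}\label{sec:one}
We now take $X=Y=\R^n$ with $n\ge2$, and assume nothing about $f^{-1}$. A homeomorphism $g$ of $\R^n$ is \emph{quasiconformal} if $g\in W^{1,n}_{\rm loc}$ and $\|Dg\|^n\le K|\det Dg|$ almost everywhere, for some $K$. This is equivalent to quasisymmetry, and it implies local H\"older continuity \cite{Hei,Vai}.

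\subsection{Statement of the results}
\begin{thm}\label{thm.gap}
Let $f$ be a homeomorphism of $\R^n$, $n\ge2$. If
\[\liminf_{C\to\infty}\frac{\log\varphi_f(C)}{C}=0,\]
then $f$ is quasiconformal.
\end{thm}

Our second main result shows that some restriction on the growth of $\varphi_f$ is necessary.

\begin{thm}\label{thm.example}
For each $n\ge2$ there is a homeomorphism $f$ of $\R^n$ such that $f\mu$ is doubling for every doubling measure $\mu$ on $\R^n$, but $f$ is not H\"older continuous on any non-empty open set.
\end{thm}

\begin{rem}\rm
\emph{(a)} A map that is Lipschitz for the doubling metric satisfies $\varphi_f(C)\le C^K$ for some $K$ \cite[Section 4]{FPS}. By Theorem \ref{thm.gap}, for homeomorphisms of $\R^n$ each of these two conditions is equivalent to quasisymmetry. In particular, the condition on $f^{-1}$ in Theorem \ref{thm.bilip} is redundant in $\R^n$, while the one in Theorem \ref{thm.main} is not.\medskip

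\noindent\emph{(b)} The map in Theorem \ref{thm.example} commutes with integer translations, and it can be taken as close to the identity as we wish.
\end{rem}

\subsection{The proof of Theorem \ref{thm.gap}}
Let $g=f^{-1}$. We write $|E|$ for Lebesgue measure and $M$ for the corresponding maximal function. The measure $\lambda(E)=|g(E)|$ is doubling, so it satisfies \eqref{eq.rev} for some $\gamma>0$. By the hypothesis and Lemma \ref{lem.CR}, there are $\epsilon\in(0,1/2)$ and $N$ such that
\[(2N)^\epsilon\le2^{\gamma/2},\]
and such that $f$ sends $(ME)^{1-\epsilon}dx$ to an $N$-doubling measure for every non-empty open set $E$. We show that, uniformly over all balls $P$,
\begin{equation}\label{eq.round}
(\diam g(P))^n\lesssim|g(P)|.
\end{equation}

Let $P$ be an open ball of radius $r$, and put $v=|g(P)|$ and $R=\frac15\diam g(P)$. There is a point $x_0$ with $|g(P)\cap O(x_0,R)|\gtrsim v$. There is also a point $y\in P$ with $|g(y)-x_0|>2R$. Let
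\[U_j=g(O(y,2^{1-j}r)),\qquad E_j=U_j\cap O\big(x_0,(2-\tfrac1{j+1})R\big),\qquad m_j=|E_j|.\]
Then $|U_j|\lesssim2^{-\gamma j}v$ and $m_0\gtrsim v$. By continuity, $m_j=0$ for large $j$. Take the first $j$ with $m_{j+1}<m_j/(2N)$. Then $m_j\ge(2N)^{-j}m_0$, and so $m_j^\epsilon\gtrsim2^{-\gamma j/2}v^\epsilon$.

Let $w=(ME_j)^{1-\epsilon}$. We have
\[m_j\le\int_{U_j}w\le N\int_{U_{j+1}}w\le Nm_{j+1}+N\int_{U_{j+1}\setminus E_{j+1}}w.\]
The set $U_{j+1}\setminus E_{j+1}$ has distance at least $R/(j+2)^2$ from $E_j$, so $ME_j\lesssim(j+2)^{2n}m_j/R^n$ on it. Since $Nm_{j+1}<m_j/2$, we obtain
\[2^{-\gamma j/2}v^\epsilon\lesssim m_j^\epsilon\lesssim(j+2)^{2n}2^{-\gamma j}R^{-n(1-\epsilon)}v.\]
As $(j+2)^{2n}2^{-\gamma j/2}$ is bounded, this gives $R^n\lesssim v$, which is \eqref{eq.round}.

The rest is standard; an estimate similar to \eqref{eq.round} is also the source of regularity in \cite{WZ}. The mollifications $g_t$ of $g$ satisfy $\|Dg_t(y)\|^n\lesssim t^{-n}\lambda(O(y,t))$. The right-hand side is bounded in $L^1_{\rm loc}$ as $t\to0$, so $g\in W^{1,n}_{\rm loc}$. Since $\lambda$ has a finite derivative almost everywhere, \eqref{eq.round} and Stepanov's theorem show that $g$ is differentiable almost everywhere. Shrinking $P$ to a point of differentiability gives $\|Dg\|^n\lesssim|\det Dg|$. Hence $g$ is quasiconformal, and so is $f$.\hfill$\Box$

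\subsection{The proof of Theorem \ref{thm.example}}
The idea is to use the binary digits of $x$ to drive a walk through smaller and smaller cubes, and to let $f(x)$ be the limit of the walk. Under any doubling measure each digit takes both values with probability bounded below, whatever the earlier digits were; such sequences are the semi-random sources of Santha and Vazirani \cite{SV}. This is enough to make the limit point have a doubling distribution.

To make $f$ injective, we must be able to read $x$ from the limit point. In Part I we show that the walk can be steered so as to record a bounded amount of information about $x$, without losing control of the doubling constant. In Part II we show that this can be repeated infinitely often, with arbitrary changes on very small sets in between. In Part III we use that freedom to obtain a homeomorphism.

From now on $|\cdot|$ is the maximum norm on $\R^n$, balls and Lipschitz constants refer to it, $\|\cdot\|$ is the supremum norm of a map, and $\D_C=\D_C(\R^n)$. A map $\Phi\colon\R^n\to\R^n$ is \emph{periodic} if $\Phi(x+z)=\Phi(x)+z$ for $z\in\Z^n$. A \emph{step map} is a periodic map that is constant on all half-open dyadic cubes of some fixed size, called its \emph{cells}. A \emph{label} is a multiple of $1/100$ in $[-1,1]$. A \emph{labelling} is a $\Z^n$-invariant function from $\R^n$ to the labels that is constant on all dyadic cubes of some fixed size. For a measure $\nu$ put
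\[\Delta(\nu,r)=\sup_y\frac{\nu(B(y,100r))}{\nu(B(y,r))},\]
with the value $\infty$ if some denominator vanishes.\medskip

\noindent\textsc{Part I: Recording a label.}

\begin{lemma}\label{lem.walk}
Let $w$ be a negative power of $2$ and let $C_0\ge2^n$. Let $u\colon\R^n\to\R$ be a smooth function without critical points such that $u(y+z)-u(y)\in\Z$ for $z\in\Z^n$. Let $\Phi$ be a step map and $t$ a labelling, and suppose that for every $y$, all labels occur on $\Phi^{-1}(B(y,w))$.

Then there is a smooth $1$-periodic function $\psi\colon\R\to[-1,1]$ such that for every $w'\in(0,w)$ there is a step map $\Phi'$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item $\|\Phi'-\Phi\|\le6w$ and $\|\psi\circ u\circ\Phi'-t\|\le1/10$.
\item If $C\le C_0$, $\mu\in\D_C$ and $w'\le r\le w$, then
\[\Delta(\Phi'\mu,r)\le K\Big(1+\frac rw\,\Delta(\Phi\mu,w)^2\Big),\]
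where $K\ge1$ depends only on $C$ and $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We measure lengths in the target in units of $w$, so that $w=1$. Refine the cells so that $t$ is constant on each of them. A \emph{cube of level} $j\ge0$ is a closed dyadic cube of side $2^{-j}$ in the target. A \emph{move} leads from a cube to one of its $2^n$ children or to one of its $3^n-1$ neighbours of the same level. For each $y$, let $Q_0(y)\supset Q_1(y)\supset\cdots$ be the cubes whose half-open versions contain $y$.\medskip

\noindent\emph{Step 1: A barrier.} For a large integer $m$, let
\[\psi(s)=\frac1m\sum_{i=m+1}^{2m}\cos(2\pi3^is),\qquad v=\psi\circ u.\]
The range of $\psi$ is $[-1,1]$. The gradient of $u$ is periodic and does not vanish. We can therefore fix $m$ so large that the following hold.
\begin{itemize}
\item[(M1)] If $Q$ has level at most $m+1$, then $u(Q)$ is longer than $3^{-m}$, so $v(Q)=[-1,1]$.
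\item[(M2)] If $|y-y'|\le2^{1-m}$, then $|\nabla u(y')-\nabla u(y)|_1\le\frac12|\nabla u(y)|_1$, where $|\cdot|_1$ is the $\ell^1$ norm.
\item[(M3)] $\Lip v\le2^{4m}$.
\item[(M4)] If $\mu\in\D_{C_0}$ and $\Phi$ maps a cell $S$ into $B(y,1)$, then $\mu(S)\ge2^{-m}\Phi\mu(B(y,107))$.
\end{itemize}

Let $V(s)=\max\{0,(1-s)^{-1}-2\}$ for $0\le s<1$, and $V(s)=\infty$ for $s\ge1$. If $V(s)\le L$ and $|s'-s|\le1/(2L+4)$, then
\begin{equation}\label{eq.V}
V(s')\le V(s)+2(L+2)^2|s'-s|.
\end{equation}
Fix a cell $S$, and let $y_S$ and $t_S$ be the values of $\Phi$ and $t$ on it. Define
\[\Lambda(y)=V(|y-y_S|/6)+mV(10|v(y)-t_S|),\qquad\Lambda(Q)=\min_Q\Lambda.\]
We claim that for each $a\ge1$ there are $b\ge 1$ and $j_0$, depending only on $a$, such that for every move from a cube $Q$ of level $j\ge j_0$ to a cube $Q'$,
\begin{equation}\label{eq.barrier}
\Lambda(Q)\le aj\quad\Longrightarrow\quad\Lambda(Q')\le\Lambda(Q)+b.
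\end{equation}

Let $y\in Q$ minimise $\Lambda$. For any $y'\in Q'$ we have $|y'-y|\le2^{1-j}$. So by \eqref{eq.V} the first term of $\Lambda$ increases by at most $1$ from $y$ to $y'$, if $j_0$ is large. For the second term we choose $y'$ according to the level.

If $j\le m$, then by (M1) we can take $v(y')=v(y)$. If $j>10m$, then $|v(y')-v(y)|\le2^{-j/2}$ by (M3). By \eqref{eq.V} with $L=aj$, the second term then increases by at most $1$, if $j_0$ is large.

Suppose that $m<j\le10m$, and let $\ell$ be the length of the interval $u(Q')$. By (M2), $\ell\ge2^{-j-2}|\nabla u(y)|_1$, and $|u(y')-u(y)|\le12\ell$ for all $y'\in Q'$. Take the integer $k$ with $3^{-k}\le\ell<3^{1-k}$, and choose $y'\in Q'$ with $u(y')-u(y)\in3^{-k}\Z$. The terms of $\psi$ with $i\ge k$ agree at $u(y)$ and $u(y')$. Hence
\[|v(y')-v(y)|\le\frac1m\sum_{i<k}2\pi3^i\cdot36\cdot3^{-k}\le\frac{120}m.\]
Since $m\ge j_0/10$, we can apply \eqref{eq.V} with $L=10a$. The second term of $\Lambda$ increases by at most $2400(10a+2)^2$. This proves \eqref{eq.barrier}.\medskip

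\noindent\emph{Step 2: The walk.} For each cube $Q$ choose a child $Q^+$ with $\Lambda(Q^+)=\Lambda(Q)$. Fix a surjection from $\{0,1\}^{2n}$ onto the set of moves. The \emph{bits} of $x\in S$ are those binary digits of its first coordinate that are not determined by $S$. We read them in order.

The walk of $x$ starts at $Q_0(y_S)$, where $\Lambda=0$ by (M1). When it is at $Q$, it reads $2n$ bits, which propose a move to some cube $Q'$. If $\Lambda(Q')=\infty$, the walk goes to $Q^+$. Otherwise it reads $\lfloor(\Lambda(Q')-\Lambda(Q))_+\rfloor$ further bits. It goes to $Q'$ if all of these equal $1$, and to $Q^+$ if not. Thus $\Lambda$ is finite on every cube visited. All choices are made compatibly with integer translations of the cells.

Let $\mu\in\D_C$ with $C\le C_0$, and let $\mathbb P$ be the normalised restriction of $\mu$ to $S$. \emph{All constants in Steps 2 and 3 depend only on $C$ and $n$.} There is an $\epsilon\in(0,1/2)$ such that each half-open dyadic cube carries at least the proportion $\epsilon$ of the $\mu$-mass of its parent. So, given all earlier bits, each bit takes either value with probability at least $\epsilon$. Given any history of the walk that ends at $Q$, we therefore have:
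\begin{itemize}
\item[(W1)] a move to $Q'$ with $\Lambda(Q')<\infty$ has probability at least $\epsilon^{2n+(\Lambda(Q')-\Lambda(Q))_+}$;
\item[(W2)] for each integer $k\ge1$, the next move increases $\Lambda$ by $k$ or more with probability at most $(1-\epsilon)^k$.
\end{itemize}

Let $T_l$ be the number of moves made from cubes of level $l$, plus the sum of the positive increments of $\Lambda$ in these moves. By (W1) applied to $Q^+$, the number of these moves has a geometric tail. By (W2), there is a constant $L$ such that the first $k$ positive increments add up to more than $Lk$ with probability at most $2^{-k}$. Hence $T_l$ has an exponential tail, uniformly in the history, and for some $\lambda>0$ its conditional moment $\mathbb E\,e^{\lambda T_l}$ is at most $2$. Jensen's inequality and successive conditioning give
\begin{equation}\label{eq.exp}
\mathbb E\exp\Big(\lambda\sum_{l\ge i}s_lT_l\Big)\le2^{\sum_{l\ge i}s_l}\qquad\text{for }s_l\in[0,1].
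\end{equation}
This holds conditionally on any history that ends on level $i$, if only later moves are counted.

A move from level $l$ shifts the centre of the cube by at most $2^{-l}$. So the cubes converge almost surely to a point $Y=Y(x)$. The centre of any visited cube of level $i$ is within $2^{-i}D_i$ of $Y$, where
\[D_i=\sum_{l\ge i}2^{i-l}T_l.\]

Fix a point $y$, and let $\pi_j^S$ be the probability that the walk visits $Q_j(y)$. Apply \eqref{eq.exp} with $s_l=2^{j-l}$ after the first such visit. With $R_0=1+\lambda^{-1}\log8$, we get
\begin{equation}\label{eq.stay}
\mathbb P(|Y-y|\le R_02^{-j})\ge\pi_j^S/2.
\end{equation}

Suppose that $|y_S-y|\le1$, and that either $j\le m$ or $|t_S-v(y)|\le1/20$. Then $\Lambda(Q_i(y))=0$ for all $i\le j$, so $\pi_j^S\ge\epsilon^{2n(j+1)}$ by (W1). If $j\le m$, we sum this over all cells mapped into $B(y,1)$. If $j>m$, we use one such cell with a suitable label, together with (M4). Writing $\nu=\Phi\mu$ and $2^{-A}=\epsilon^{2n}/2$, we obtain in both cases
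\begin{equation}\label{eq.lower}
\sum_S\mu(S)\pi_j^S\ge\epsilon^{2n}2^{-Aj}\nu(B(y,1)).
\end{equation}

\noindent\emph{Step 3: An upper bound.} Let $R_1=404R_0$. We claim that for every cell $S$ and all $j$,
\begin{equation}\label{eq.upper}
\mathbb P(|Y-y|\le R_12^{-j})\lesssim\pi_j^S+2^{-(A+1)j}.
\end{equation}
It suffices to consider large $j$. By \eqref{eq.exp}, there is an $a\ge1$ such that $T_0+\dots+T_j\le aj$ outside an event of probability at most $2^{1-(A+1)j}$. Outside this event, $\Lambda\le aj$ on all visited cubes of level at most $j$. Let $b$ be the constant in \eqref{eq.barrier} that corresponds to $4a$. Put
\[\beta=\min\{1/2,\,a/(2b)\},\qquad q=\epsilon^{2n+b},\qquad p=\min\{q/2,\,2^{-(A+1)/\beta}\},\]
and choose an integer $R$ with $2e^{-\lambda(R-R_1)/2}\le p$.

Call a level $k$ \emph{near} if the first visited cube of level $k$ has its centre within $R2^{-k}$ of $y$. Let $N_k$ be the event that $k$ is near and that $\Lambda\le aj$ on this cube. Suppose that $(1-\beta)j\le k\le j$ and that $N_k$ occurs. From that cube one can reach $Q_j(y)$ in at most $R+j-k$ moves, all made from levels at least $j/2$. For large $j$ we have $b(R+\beta j)\le aj$. So \eqref{eq.barrier} shows inductively that $\Lambda\le2aj$ along this path, and that each move increases $\Lambda$ by at most $b$. By (W1),
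\begin{equation}\label{eq.near}
\mathbb P(N_k)\,q^{R+j-k}\le\pi_j^S.
\end{equation}

On the event $|Y-y|\le R_12^{-j}$, each level $i\le j$ that is not near satisfies $D_i>R-R_1$. The sum $\frac12(D_{k+1}+\dots+D_j)$ has the form $\sum_{l>k}s_lT_l$ with $s_l\in[0,1]$ and $\sum s_l=j-k$. So by \eqref{eq.exp}, given the history up to the arrival on level $k+1$, the probability that $D_i>R-R_1$ for all $k<i\le j$ is at most $p^{j-k}$.

We now split according to the last near level in $[(1-\beta)j,j]$, if there is one. This gives
\[\mathbb P(|Y-y|\le R_12^{-j})\le2^{1-(A+1)j}+p^{\beta j}+\sum_{(1-\beta)j\le k\le j}\mathbb P(N_k)\,p^{j-k}.\]
By \eqref{eq.near} and the choice of $p$, the right-hand side is at most $3\cdot2^{-(A+1)j}+2q^{-R}\pi_j^S$. This proves \eqref{eq.upper}.

Given $0<r\le1$, take the least $j$ with $R_02^{-j}\le r/2$. Then $101r\le R_12^{-j}$. Since $|Y-\Phi|\le6$, only the cells mapped into $B(y,107)$ contribute to $Y\mu(B(y,101r))$. Summing \eqref{eq.stay} and \eqref{eq.upper} over the cells and using \eqref{eq.lower}, we arrive at
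\begin{align}
Y\mu(B(y,r/2))&\gtrsim r^A\nu(B(y,1)),\label{eq.Y1}\\
Y\mu(B(y,101r))&\lesssim Y\mu(B(y,r/2))+r^{A+1}\nu(B(y,107)).\label{eq.Y2}
\end{align}

\noindent\emph{Step 4: Stopping the walk.} Run the walk for as long as the first $N$ bits allow. In the cube reached, let $\Phi'(x)$ be a point where $\Lambda$ is finite, chosen periodically and depending only on the cell and the cube. Then $\Phi'$ is a step map that satisfies (1).

Let $\gamma>0$, and apply \eqref{eq.exp} with $C=C_0$. There is a number of moves after which, with probability at least $1-\gamma$, all visited cubes lie within $w'/2$ of $Y$. This number is independent of $S$ and of $\mu\in\D_{C_0}$. A fixed number of moves uses a bounded number of bits, since there are only finitely many such histories up to translation. So for large $N$ we have $|\Phi'-Y|\le w'/2$ outside a proportion $\gamma$ of each cell. For $w'\le r\le1$ it follows that
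\begin{align*}
\Phi'\mu(B(y,r))&\ge Y\mu(B(y,r/2))-\gamma\nu(B(y,107)),\\
\Phi'\mu(B(y,100r))&\le Y\mu(B(y,101r))+\gamma\nu(B(y,107)).
\end{align*}
By (M4) and \eqref{eq.Y1}, we can choose $\gamma$ so that the error term is at most $\frac12Y\mu(B(y,r/2))$ for all these $r$, all $y$ and all $\mu\in\D_{C_0}$. Covering $B(y,107)$ by $2^n$ balls of radius $100$ centred in $B(y,7)$, we see that $\nu(B(y,107))\le2^n\Delta(\nu,1)^2\nu(B(y,1))$. Now (2) follows from \eqref{eq.Y1} and \eqref{eq.Y2}.
\end{proof}

\noindent\textsc{Part II: Passing to a limit.} Call a $\Z^n$-invariant Borel set $Z$ \emph{$(C,\gamma)$-small} if $\mu(Z\cap B(y,2))\le\gamma\mu(B(y,2))$ for all $y$ and all $\mu\in\D_C$. Given $C$ and $\gamma$, a sufficiently small neighbourhood of finitely many $\Z^n$-orbits is $(C,\gamma)$-small, by \eqref{eq.rev}. So is a sufficiently thin neighbourhood of the boundaries of the dyadic cubes of one size, because each of its points has a long run of equal digits in some coordinate, starting at a fixed position.

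We will construct step maps $\Phi_i$ and scales $w_i\le1/100$, which are powers of $2$, such that every closed ball of radius $w_i$ contains a value of $\Phi_i$. All maps in the construction will be within distance $1$ of the identity. Put $C_i=2^ni$. Given $\Phi_i$ and $w_i$, choose $\gamma_i>0$, no larger than the previous choices, such that
\[\Phi_i\mu(B(y,w_i))\ge\gamma_i\mu(B(y,2))\qquad\text{for all }y\text{ and all }\mu\in\D_{C_i}.\]
The $i$th \emph{stage} consists of two operations.
\begin{itemize}
\item[(S1)] Alter $\Phi_i$ on a $(C_i,4^{-i}\gamma_i)$-small set $Z_i$, obtaining a step map $\widetilde\Phi_i$.
\item[(S2)] Apply Lemma \ref{lem.walk} to $\widetilde\Phi_i$ with $w=w_i$, $C_0=C_i$ and some admissible $t$ and $u$. After $\psi$ has been found, choose $w'=w_{i+1}\le w_i/2$ so small that $w_{i+1}\Delta(\widetilde\Phi_i\mu,w_i)^2\le w_i$ for all $\mu\in\D_{C_i}$. Put $\Phi_{i+1}=\Phi'$.
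\end{itemize}
The choice of $w_{i+1}$ is possible because $\Delta(\widetilde\Phi_i\mu,w_i)\le2/\gamma_i$, and any smaller choice is allowed too. Property (2) for Lebesgue measure shows that every closed ball of radius $w_{i+1}$ contains a value of $\Phi_{i+1}$.

\begin{lemma}\label{lem.limit}
If such a sequence $\Phi_i$ converges pointwise to a homeomorphism $f$, then $f$ preserves doubling measures.
\end{lemma}
\begin{proof}
Let $\mu\in\D_C$, and let $K$ be the corresponding constant of Lemma \ref{lem.walk}. Suppose that $C_{i-1}\ge C$. By (S2), $\Delta(\Phi_i\mu,w_i)\le2K$, and then $\Delta(\widetilde\Phi_i\mu,w_i)\le3K$ by (S1). Hence
\[\Delta(\Phi_{i+1}\mu,r)\le K':=K(1+9K^2)\qquad\text{for }w_{i+1}\le r\le w_i.\]
Outside $Z=\bigcup_{k>i}Z_k$ we have $|f-\Phi_{i+1}|\le\sum_{k>i}6w_k\le12r$. Moreover, $\mu(Z\cap B(y,2))\le\frac12\Phi_{i+1}\mu(B(y,r))$. Therefore
\[f\mu(B(y,26r))\le(K'+1)\,\Phi_{i+1}\mu(B(y,r))\le2(K'+1)f\mu(B(y,13r)).\]
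So $f\mu$ satisfies the doubling inequality for all radii below some $r_0>0$. Since $f$ is periodic, it is uniformly continuous. Hence for $r\ge r_0$ the set $f^{-1}(B(y,r))$ contains a ball of radius $cr$, with $c>0$ independent of $y$ and $r$. As $f^{-1}(B(y,2r))\subseteq B(y,2r+1)$, the doubling inequality holds for these radii as well.
\end{proof}

\noindent\textsc{Part III: Constructing the homeomorphism.} We group the stages into \emph{rounds}, and the rounds into \emph{cycles}. The letters $\Phi$ and $w$ denote the current step map and scale. At the start of cycle $k$ the scale is denoted by $\omega_k$, and we have a periodic diffeomorphism $f_k$ with
\begin{equation}\label{eq.start}
\|\Phi-f_k\|\le\omega_k.
\end{equation}
To begin, take $f_1=\id$, a scale $\omega_1=w_1\le1/(2000n)$, and any step map that satisfies \eqref{eq.start}.\medskip

\noindent\emph{A round.} At the start of each round of cycle $k$ we have a periodic diffeomorphism $G$ and a number $\zeta>0$ such that
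\begin{equation}\label{eq.inv}
\|f_k-G\circ\Phi\|\le\zeta,\qquad100n\,w\Lip G\le\zeta.
\end{equation}
For the first round, $G=\id$ and $\zeta=100n\omega_k$. A round consists of $n$ stages, one for each basis vector $e_l$, and it establishes \eqref{eq.inv} with $\zeta/2$ in place of $\zeta$.

The stage for $e_l$ is as follows. For each $y\in w\Z^n\cap[0,1)^n$ and each label $t_0$, choose a dyadic cube on which
\[|f_k-G(y)-2\zeta t_0e_l|\le\zeta/100.\]
Take these cubes so tiny that they and their integer translates are disjoint, and use up at most half of the allowance in (S1). On such a cube, redefine $\Phi$ to be $y$ and put $t=t_0$. Extend this periodically. Elsewhere choose the labelling $t$ so that the $l$th coordinate of $f_k-G\circ\Phi$ differs from $2\zeta t$ by at most $\zeta/50$. This is possible as long as that coordinate is bounded by $2\zeta$, which we check below.

Let $u$ be a coordinate of $G$ other than the $l$th one. The hypotheses of Lemma \ref{lem.walk} hold, and we carry out (S2). Replace $G$ by
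\[G+2\zeta(\psi\circ u)e_l.\]
This is $G$ followed by a shear, so it is again a periodic diffeomorphism. Choose the new scale so small that $100n\,w\Lip G\le\zeta/2$ for the new $G$.

In (S2), the composition of the old $G$ with $\Phi$ changes by at most $0.06\zeta/n$. By (1), the $l$th coordinate of $f_k-G\circ\Phi$ is now bounded by $\zeta/50+\zeta/5+0.06\zeta/n$. For each other coordinate, any previous bound that is at least $\zeta/100$ grows by at most $0.06\zeta/n$. So between the stages of the round all coordinates are bounded by $1.06\zeta$, and at the end they are bounded by $0.28\zeta$. This proves \eqref{eq.inv} with $\zeta/2$.

Each round changes each coordinate of $G$ by at most $2\zeta$, and $\|f_k-G\circ\Phi\|\le3\zeta$ at all times. So throughout the cycle,
\begin{equation}\label{eq.close}
\|G-\id\|\le400n\omega_k,\qquad\|\Phi-f_k\|\le700n\omega_k.
\end{equation}

\noindent\emph{The end of a cycle.} We perform at least one round, and stop when $\zeta$ is so small that
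\begin{equation}\label{eq.inj}
|f_k(x)-f_k(x')|\le10\zeta\quad\Longrightarrow\quad|x-x'|\le1/k.
\end{equation}
Let $G_k$ and $\zeta_k$ be the final values of $G$ and $\zeta$. In the last stage we choose the new scale $\omega_{k+1}$ so small that
\begin{equation}\label{eq.scale}
10^4n\,\omega_{k+1}\Lip G_k\le\zeta_k.
\end{equation}

We now approximate $\Phi$ by a diffeomorphism outside a small set, by a device that goes back to Oxtoby and Ulam \cite{OU}. Refine the cells $S$ of $\Phi$ so that $\diam S\le1/k$ and $\diam f_k(S)\le\zeta_k$. Let $x_S$ be the centre of $S$. Choose, periodically, points $a_S,b_S\in\partial S$, all distinct, with $|a_S-b_S|\le\omega_{k+1}^k$. We claim that there is a periodic diffeomorphism $h$ with $\|h-\id\|\le3\zeta_k$ that takes the points
\[f_k(x_S),\qquad f_k(a_S),\qquad f_k(b_S)\]
as near as we please to the respective targets
\[G_k(\Phi(x_S)),\qquad f_k(a_S),\qquad f_k(a_S)+\zeta_ke_1.\]

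Each point is within $2\zeta_k$ of its target. Move all the points to their targets simultaneously, along segments and in unit time. Two of them can collide only if the difference of their targets is parallel to the difference of their starting points. Since $n\ge2$, an arbitrarily small periodic perturbation of the targets rules this out. Using bump functions with disjoint supports, extend the velocities to a smooth, time-dependent, $\Z^n$-invariant vector field bounded by $3\zeta_k$. Its flow gives $h$.

Let $Z$ be a union of dyadic cubes of one size that forms a thin neighbourhood of the cell boundaries, and that uses up at most half of the allowance in (S1) for the next stage. Let $\kappa$ be a periodic diffeomorphism that maps each cell $S$ onto itself, fixes $\partial S$ pointwise, and squeezes $S\setminus Z$ into a tiny neighbourhood of $x_S$. Define
\[f_{k+1}=G_k^{-1}\circ h\circ f_k\circ\kappa.\]
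If $h$ and $\kappa$ are accurate enough, then $|f_{k+1}-\Phi|\le\omega_{k+1}$ outside $Z$, and
\begin{equation}\label{eq.next}
\|G_k\circ f_{k+1}-f_k\|\le4\zeta_k,\qquad|G_k(f_{k+1}(a_S))-G_k(f_{k+1}(b_S))|\ge0.9\zeta_k.
\end{equation}
As part of the next operation (S1), redefine $\Phi$ on $Z$ to be a fine step approximation of $f_{k+1}$. Then \eqref{eq.start} holds for $k+1$, and the next cycle can begin.\medskip

\noindent\emph{The limit.} By \eqref{eq.close} and \eqref{eq.next}, $\|f_{k+1}-f_k\|\le600n\omega_k$. So the maps $f_k$ converge uniformly to a continuous periodic map $f$, with $\|f-f_k\|\le1200n\omega_k$. By \eqref{eq.close}, the step maps converge to $f$ as well, and they are all within $1900n\omega_1\le1$ of the identity.

By \eqref{eq.scale}, $\|G_k\circ f-G_k\circ f_{k+1}\|\le0.12\zeta_k$, and hence $\|G_k\circ f-f_k\|\le5\zeta_k$. If $f(x)=f(x')$, then \eqref{eq.inj} gives $|x-x'|\le1/k$ for all $k$. Thus $f$ is injective. It is also proper, so by invariance of domain it is a homeomorphism of $\R^n$. By Lemma \ref{lem.limit}, it preserves doubling measures.

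Finally, \eqref{eq.next} gives $|G_k(f(a_S))-G_k(f(b_S))|\ge\zeta_k/2$. Using \eqref{eq.scale} once more, we get
\[|f(a_S)-f(b_S)|\ge\omega_{k+1}\ge|a_S-b_S|^{1/k}.\]
Every non-empty open set contains such pairs for all large $k$. So $f$ is not H\"older continuous on any non-empty open set.\hfill$\Box$

\section{Further remarks}\label{sec:remarks}
\subsection{Strict inclusions between classes of doubling measures}
The homeomorphisms of $\R^n$ that preserve doubling measures form a semigroup. By Theorem \ref{thm.main}, its invertible elements are exactly the quasisymmetric maps. By Theorem \ref{thm.example} and the classical result on the line, it is a group if and only if $n=1$. In particular, if $f$ is the map of Theorem \ref{thm.example}, then the metric $\rho(x,y)=|f(x)-f(y)|$ is isometric to the usual one and defines the same topology, and yet
\[\D(\R^n)\subsetneq\D(\R^n,\rho).\]

\subsection{The growth of the distortion function}
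For the map of Theorem \ref{thm.example}, the function $\varphi_f$ is finite by Proposition \ref{prop.unif}, and it grows at least exponentially by Theorem \ref{thm.gap}. We have not determined whether the exponential rate is the true threshold.\medskip

\noindent\textbf{Open problem:} \textit{Is there a homeomorphism $f$ of $\R^n$ that is not quasiconformal and satisfies $\varphi_f(C)\le e^{KC}$ for some $K$ and all $C$?}

\end{document}
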